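\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\newtheorem{exm}[defi]{Example}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sL}{\mathsf L}
\newcommand{\val}{\mathsf v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
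\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Gmax}{G_{\textup{max}}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title[Factorizations without the Hermite condition]{Factorizations in bounded HNP rings and classical orders without the Hermite condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of lengths of a non-zero-divisor $a$ in a ring $R$ consists of all $k$ such that $a$ is a product of $k$ atoms.
The ring is Hermite if its stably free right $R$-ideals are free.
For a bounded hereditary Noetherian prime (HNP) ring that is Hermite, Smertnig proved that taking composition factors of $R/aR$ is a transfer homomorphism, so that $R$ has the same sets of lengths as a monoid of zero-sum sequences.
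We prove that, for every bounded HNP ring, this map is a transfer homomorphism if and only if the ring is Hermite.
We then determine the sets of lengths of all non-Hermite classical orders in central simple algebras over global fields and over function fields of smooth curves over Hilbertian fields.
In such an order, every finite poset with a least and a greatest element is the poset of left divisors of some element, every nonempty finite subset of $\bN_{\ge 2}$ is a set of lengths, and no transfer homomorphism to a commutative monoid exists.
Hence every hereditary order over these fields, Hermite or not, has the system of sets of lengths of a monoid of zero-sum sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian prime ring and $R^\bullet$ its monoid of non-zero-divisors.
A non-unit $a\in R^\bullet$ is a product of atoms, often in many ways and with varying numbers of factors.
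These numbers form the \emph{set of lengths} $\sL(a)$, and a basic problem of factorization theory is to determine the system $\cL(R^\bullet)$ of all these sets.
The standard tool is a transfer homomorphism to a monoid $\cB(G_0)$ of zero-sum sequences over a subset $G_0$ of an abelian group.
It gives $\cL(R^\bullet)=\cL(\cB(G_0))$ and turns the problem into one of additive combinatorics; see \cite{ghk06}.
Every commutative Dedekind domain has such a homomorphism.

Noncommutative transfer results were obtained by Estes \cite{estes91} for hereditary orders satisfying the Eichler condition, and by Smertnig \cite{smertnig13} and Baeth and Smertnig \cite{baeth-smertnig15} for maximal orders.
For \emph{hereditary Noetherian prime} (HNP) rings the main result is \cite[Theorem 4.4]{smertnig19}.
It applies when $R$ is bounded and \emph{Hermite}, the latter meaning that stably free right $R$-ideals are free.
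The map $\theta$ that sends $a$ to the composition factors of $R/aR$ is then a transfer homomorphism, and so is the induced map to $\cB(\Gmax(R))$, where $\Gmax(R)$ is a subset of the ideal class group.
A recent exposition is \cite{smertnig26}.
Barendrecht \cite{barendrecht21} has extended the transfer method to non-hereditary orders over number fields, again under the Hermite condition.

This condition is a serious restriction.
For instance, by Smertnig and Voight \cite{smertnig-voight19}, only finitely many totally definite quaternion orders over rings of algebraic integers satisfy it.
For quaternion orders, the related problem of lifting factorizations of the reduced norm was studied by Estes and Nipp \cite{estes-nipp89}.
The strongest earlier result we know on sets of lengths in the non-Hermite case is \cite[Theorem 1.2]{smertnig13}.
It concerns non-Hermite \emph{maximal} orders over the full ring of integers of a \emph{number field}, which necessarily lie in totally definite quaternion algebras.
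Such an order has no transfer homomorphism to a monoid of zero-sum sequences, its set of distances is $\bN$, and for $k\ge3$ the sets of lengths containing $k$ together cover $\bN_{\ge3}$.
That theorem does not determine $\cL(R^\bullet)$.

We improve on these results in two ways.
First, we turn the transfer theorem into a characterization: for \emph{every} bounded HNP ring, $\theta$ is a transfer homomorphism if and only if $R$ is Hermite (Theorem~\ref{t-converse}).
Second, we remove the Hermite hypothesis from the description of $\cL(R^\bullet)$ for classical hereditary orders over a large class of Dedekind domains, which we call admissible.
It includes all Dedekind domains whose quotient field is a global field, and all coordinate rings of smooth affine curves over Hilbertian fields such as $\bQ$.
For these orders Theorem~\ref{t-dichotomy} gives
\[
\cL(R^\bullet)=\begin{cases}\cL\big(\cB(\Gmax(R))\big)&\text{if $R$ is Hermite,}\\ \cL\big(\cB(\bZ)\big)&\text{otherwise,}\end{cases}
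\]
and shows that a transfer homomorphism to a commutative monoid exists exactly in the first case.

The second case follows from our main result, Theorem~\ref{t-universal}, in which the order need not be hereditary.
A single non-free stably free right $R$-ideal forces every finite poset with a least and a greatest element to occur as a poset of left divisors.
One can therefore prescribe the set of lengths of an element, and even the number of its rigid factorizations of each length.
Arbitrary sets of lengths were known to occur in commutative Krull monoids with infinite class group and prime divisors in all classes (Kainrath \cite{kainrath99}) and in integer-valued polynomials (Frisch \cite{frisch13}).
For orders over global fields they occur although the class group is finite.

Section~\ref{s-background} collects the facts we use.
Section~\ref{s-converse} proves the converse for bounded HNP rings, by a stable range argument.

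Section~\ref{s-lattices} contains the main construction.
Controlling the classes of the right ideals between $aR$ and $R$ by means of ideals of prime norm is an idea from the proof of \cite[Theorem 1.2]{smertnig13}, which relies on work of Kirschmer and Voight \cite{kirschmer-voight10} on quaternion orders.
We need to prescribe the classes of all intermediate right ideals independently.
The key is Proposition~\ref{p-simultaneous}, which connects finitely many pairs of lattices through one and the same prime, subject to congruence conditions.
Its proof applies the classical device of passing to a maximal subfield to each pair, and then uses a single prime ideal in the tensor product of these subfields.
It works in every degree and characteristic, and the number of ideal classes may be infinite.

The arithmetical consequences are drawn in Section~\ref{s-lengths}, and Section~\ref{s-examples} gives examples.
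We do not know whether Theorem~\ref{t-dichotomy} holds for all bounded HNP rings; in that generality we prove only Theorem~\ref{t-converse}.

\emph{In what follows, monoids are cancellative, modules are right modules, HNP rings are not Artinian, and Dedekind domains are commutative and not fields.}

\section{Background and Notation}\label{s-background}

We write $[1,k]=\{1,\dots,k\}$, and $\subset$ allows equality.
A \emph{right $R$-ideal} is a right ideal containing a non-zero-divisor.
It is free if and only if it equals $bR$ for some $b\in R^\bullet$.

\subsection{Factorizations}
Let $R$ be an HNP ring or a classical order as in Section~\ref{ss-orders}, and let $a\in R^\bullet$.
Then $R/aR$ has finite length.
The \emph{poset of left divisors} of $a$ is
\[
[aR,R]=\{\,bR\mid b\in R^\bullet,\ aR\subset bR\,\},
\]
ordered by reverse inclusion.
Its maximal chains correspond bijectively, preserving lengths, to the \emph{rigid factorizations} of $a$, that is, to ordered factorizations into atoms up to insertion of units \cite[Section 2.1]{smertnig19}.
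Units have set of lengths $\{0\}$ and atoms have set of lengths $\{1\}$.
Every other set of lengths is a nonempty finite subset of $\bN_{\ge2}$.

The \emph{set of distances} $\Delta(R^\bullet)$ consists of the differences of consecutive elements of sets of lengths.
The \emph{elasticity} $\rho(R^\bullet)$ is the supremum of $\max\sL(a)/\min\sL(a)$ over all non-units $a$.
For the \emph{catenary degree} $\mathsf c_{\mathsf d}(R^\bullet)$ in a distance $\mathsf d$, see \cite[Section 2.1]{smertnig19}.
It is an upper bound for $\Delta(R^\bullet)$, since the distance of two factorizations is at least the difference of their lengths.

Let $T$ be a commutative monoid with trivial unit group.
A surjective homomorphism $\varphi\colon R^\bullet\to T$ with $\varphi^{-1}(1)=R^\times$ is a \emph{transfer homomorphism} if every equation $\varphi(a)=t_1t_2$ lifts to an equation $a=a_1a_2$ with $\varphi(a_i)=t_i$.
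In this case $\sL(a)=\sL(\varphi(a))$ for all $a$.
The same equality holds for the \emph{weak} transfer homomorphisms of \cite[Section 2.1]{smertnig19}.

\subsection{Bounded HNP rings}
An HNP ring is \emph{bounded} if each essential one-sided ideal contains a nonzero two-sided ideal.
Let $R$ be such a ring.
For a module $M$ of finite length, let $(M)$ be the formal sum of the isomorphism classes of its composition factors.
Then
\[
\theta\colon R^\bullet\to\cP(R)=\{\,(R/aR)\mid a\in R^\bullet\,\},\qquad a\mapsto (R/aR),
\]
is a homomorphism onto a commutative monoid.
The isomorphism classes of simple modules are partitioned into finite sets called \emph{towers} \cite{levy-robson11}, and by boundedness all of them are cycle towers.
We write $(T)$ for the sum of the members of a tower $T$.
We need the following facts.
\begin{enumerate}
\item[(H1)] If $I$ is a stably free right $R$-ideal that is not free, then $R$ is a domain and $I\oplus R\cong R^2$ (\cite[Corollary 35.6]{levy-robson11}; see \cite[Section 2]{smertnig19}).
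\item[(H2)] Each $\theta(a)$ is a sum of towers. If $(T)$ is one of the summands, then $R/aR$ has a quotient $M$ with $(M)=(T)$ \cite[Lemmas 3.4 and 3.19]{smertnig19}.
\end{enumerate}
Each tower has a class in the ideal class group $G(R)$, and $\Gmax(R)$ is the set of these classes \cite[Section 3]{smertnig19}.
Replacing each tower in $\theta(a)$ by its class defines a homomorphism $\overline\theta\colon R^\bullet\to\cB(\Gmax(R))$.

\begin{thm}[{\cite[Theorems 4.4 and 4.10]{smertnig19}}]\label{t-source}
If $R$ is a bounded Hermite HNP ring, then $\theta$ and $\overline\theta$ are transfer homomorphisms.
In every distance, the catenary degree of $R^\bullet$ is at most the maximum of $2$ and the usual catenary degree of $\cB(\Gmax(R))$.
\end{thm}

\subsection{Classical orders}\label{ss-orders}
Our reference is \cite{reiner75}.
Let $\cO$ be a Dedekind domain with quotient field $K$, and let $A$ be a central simple $K$-algebra of degree $n$ with reduced norm $\nr$.
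A \emph{classical $\cO$-order} is an $\cO$-subalgebra $R\subset A$ that is finitely generated as an $\cO$-module and spans $A$.
We have $R^\bullet=R\cap A^\times$.
If $R$ is hereditary, it is a bounded HNP ring.

A \emph{prime} is a nonzero prime ideal $\fq$.
Its valuation is $\val_\fq$, and a subscript $\fq$ denotes completion.
By weak approximation, $A$ is dense in any product of finitely many distinct completions $A_\fq$.
A \emph{lattice} is a finitely generated right $R$-submodule of $A$ that spans $A$.
Lattices $J$, $J'$ are isomorphic if and only if $J=\gamma J'$ for some $\gamma\in A^\times$.
A lattice is determined by its completions, almost all of which equal $R_\fq$, and finitely many of them may be changed at will.

Call $\fq$ \emph{good} if $R_\fq$ is an Azumaya algebra over $\cO_\fq$.
All but finitely many primes are good.
At a good prime, $R_\fq$ is a maximal order whose radical is generated by a uniformizer $\pi$ of $\cO_\fq$.
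Thus $A_\fq=M_r(D)$ for a central division $K_\fq$-algebra $D$ of degree $d=n/r$, and $R_\fq$ is the ring of matrices over the maximal order of $D$.
The completion of any lattice is a principal right $R_\fq$-module.
By the elementary divisor theorem \cite[\S17]{reiner75}, each $x\in A_\fq^\times$ has the form
\begin{equation}\label{e-smith}
x=\varepsilon\diag(\pi^{e_1},\dots,\pi^{e_r})\varepsilon'\qquad\text{with }\varepsilon,\varepsilon'\in R_\fq^\times.
\end{equation}
Here $\val_\fq(\nr x)=d(e_1+\dots+e_r)$, and if $x\in R_\fq$, then $R_\fq/xR_\fq$ has length $e_1+\dots+e_r$.
In particular, if $x\in R_\fq$ and $\val_\fq(\nr x)=1$, then $R_\fq\cong M_n(\cO_\fq)$ and $xR_\fq$ is a maximal right ideal.

Finally, a semilocal ring $S$ has stable rank one: if $Ss+St=S$, then $t+rs$ is a unit for some $r\in S$.
Consequently, finitely generated stably free $S$-modules are free \cite[\S20]{lam01}, and elementary operations transform each matrix in $\GL_l(S)$ into $\diag(u,1,\dots,1)$ with $u\in S^\times$.

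\section{Necessity of the Hermite condition}\label{s-converse}

In this section $R$ is an arbitrary bounded HNP ring; it need not be finite over its center.
We first attach to a non-free stably free right $R$-ideal a relation in $R^\bullet$.

\begin{lemma}\label{l-relation}
If $R$ is not Hermite, there exist a non-free right $R$-ideal $I$ and $u,s,b,t\in R^\bullet$ such that
\begin{enumerate}
\item $us=-bst$ and $u\in I$,
\item $(R/I)=(R/bR)$,
\item $R/I$ and $R/tR$ have no composition factor in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a stably free right $R$-ideal that is not free.
By (H1), $R$ is a domain and there is a split epimorphism
\[
R^2\to I,\qquad (x,y)\mapsto ux+wy,
\]
whose kernel is freely generated by one element $(s,t)$.
Then $us+wt=0$, and $Rs+Rt=R$ because the kernel is a direct summand.
Factoring out $(0,1)R$ gives $I/wR\cong R/sR$.
If $s=0$, then $t$ is a unit and $w=0$.
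If $w=0$, then $I=uR$ is free.
Hence $s$ and $w$ are both nonzero.

By the left Ore condition, $cw=bs$ for some $b,c\in R^\bullet$.
After replacing $I,u,w$ by $cI,cu,cw$, we have $w=bs$.
Now
\[
(R/I)=(R/wR)-(I/wR)=\theta(bs)-\theta(s)=\theta(b),
\]
which is (2).

The ideal $\fa=\ann(R/I)$ is proper, and it is nonzero because $R$ is bounded.
So $R/\fa$ is Artinian, and $t+rs$ is a unit modulo $\fa$ for some $r\in R$.
Replace $(u,t)$ by $(u-wr,t+rs)$.
This preserves $u\in I$ and $us+wt=0$, and now $tR+\fa=R$.
In particular $t\ne0$, so $us=-bst\neq0$.
This proves (1).

Suppose that $R/I$ and $R/tR$ share a composition factor, and let $T$ be its tower.
By (2) and (H2), all members of $T$ occur in $R/I$, so they are annihilated by $\fa$.
By (H2) again, $R/tR$ has a simple quotient $V$ belonging to $T$.
But $tR+\fa=R$ implies $V\fa=V$, a contradiction.
\end{proof}

\begin{thm}\label{t-converse}
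For a bounded HNP ring $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is Hermite.
\item[(b)] $\theta\colon R^\bullet\to\cP(R)$ is a transfer homomorphism.
\item[(c)] There is a transfer homomorphism $\varphi$ from $R^\bullet$ to a commutative monoid such that $\varphi(a)$ determines $(R/aR)$ for all $a\in R^\bullet$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t-source} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

Assume (c), suppose that (a) fails, and take $I,u,s,b,t$ from Lemma~\ref{l-relation}.
Applying $\varphi$ to $us=-bst$ and cancelling $\varphi(s)$ gives $\varphi(u)=\varphi(b)\varphi(t)$.
Hence $u=b't'$ with $\varphi(b')=\varphi(b)$ and $\varphi(t')=\varphi(t)$.
It follows that
\[
(R/b'R)=(R/I)\qquad\text{and}\qquad(b'R/uR)=(R/tR).
\]
The module $(b'R+I)/I$ is a submodule of $R/I$.
Since $u\in I$, it is also a quotient of $b'R/uR$.
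By Lemma~\ref{l-relation}(3) it is zero, so $b'R\subset I$.
As $R/b'R$ and $R/I$ have the same length, $I=b'R$ is free, a contradiction.
\end{proof}

\section{Lattices in prescribed isomorphism classes}\label{s-lattices}

Our goal here is Proposition~\ref{p-cube}, which produces Boolean cubes of lattices with a prescribed isomorphism class at each vertex.

\subsection{Primes of degree one}
We isolate the one property of the base ring that is needed.

\begin{defi}\label{d-admissible}
Let $\cO_0$ be a Dedekind domain with quotient field $K$.
For a finite separable field extension $M/K$, let $\cO_M$ be the integral closure of $\cO_0$ in $M$.
We say that $\cO_0$ has the \emph{Dirichlet property} if, for every such $M$ and every nonzero ideal $\fc$ of $\cO_M$, each ray class modulo $\fc$ contains a prime of residue degree one over $\cO_0$.

A Dedekind domain is \emph{admissible} if it contains a Dedekind domain that has the same quotient field and the Dirichlet property.
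\end{defi}

Here the ray class of a fractional ideal $\fb$ prime to $\fc$ consists of the ideals $\eta\fb$ with $\eta\in M^\times$ and $\eta\equiv1\bmod\fc$, the congruence being understood locally at the primes dividing $\fc$.
If $\cO_0\subset\cO\subset K$, every localization of $\cO$ at a prime is also one of $\cO_0$.
We accordingly view the primes of $\cO$ as a subset of those of $\cO_0$.

Recall that a field $k$ is \emph{Hilbertian} if Hilbert's irreducibility theorem holds over $k$ for separable polynomials.
Examples are global fields and finitely generated transcendental extensions of arbitrary fields \cite[Chapter 13]{fried-jarden08}.
The proof of (2) below adapts a standard argument for $k[x]$; compare \cite[Chapter 7]{bary-soroker09}.

\begin{lemma}\label{l-admissible}
A Dedekind domain $\cO$ with quotient field $K$ is admissible if
\begin{enumerate}
\item $K$ is a global field, or
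\item $K$ is a separably generated function field in one variable over a Hilbertian field $k\subset\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is a number field, let $\cO_0$ be its ring of integers.
If $K$ is a function field, some place of $K$ does not come from a prime of $\cO$, and we let $\cO_0$ be the ring of functions regular outside this place.
In both cases $\cO_0\subset\cO$.
Let $M$ and $\fc$ be as in Definition~\ref{d-admissible}.

(1) By class field theory and Chebotarev's theorem, the primes in a ray class have positive Dirichlet density.
The primes of residue degree greater than one over $\cO_0$ have density zero.

(2) Let $\fb$ be prime to $\fc$.
By the Chinese Remainder Theorem there is a nonzero $x\in\fb^{-1}$ with $x\equiv1\bmod\fc$, and then a nonzero $y\in\fc\fb^{-1}$ with $x\fb+y\fb=\cO_M$.
Put $z=x/y$.
For $h\in\cO_M$ we may replace $x$ by $x+hy$, and thus $z$ by $z+h$.
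The condition that the differential of $z+h$ over $k$ vanishes confines $h$ to a proper affine $k$-subspace of $\cO_M$.
So does the condition $z+h\in M'$, for each of the finitely many fields $K\subset M'\subsetneq M$.
Since $k$ is infinite, we can avoid all these subspaces.
So we may assume that $M/k(z)$ is finite and separable and that $M=K(z)$.

Apply Hilbert's irreducibility theorem to the minimal polynomial of a primitive element of $M/k(z)$ that is integral over $k[z]$.
It shows that, for infinitely many $\lambda\in k$, the divisor of zeros of $z-\lambda$ in $M$ is a single place $\fP$ with multiplicity one.
Choose $0\ne c\in\cO_0$ with $\cO_M[1/c]=\cO_0[1/c][z]$, and choose such a $\lambda$ for which $\fP$ is a prime of $\cO_M$ not containing $c$.
Since $z\equiv\lambda\bmod\fP$, the residue degree of $\fP$ over $\cO_0$ is one.

Put $\eta=x-\lambda y$, so that $\eta\equiv1\bmod\fc$.
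The integral ideals $\eta\fb$ and $y\fb$ are coprime and their quotient is $(z-\lambda)\cO_M$.
Therefore $\eta\fb=\fP$.
\end{proof}

\begin{lemma}\label{l-dirichlet}
Let $\cO_0$ have the Dirichlet property, let $M/K$ be a finite separable field extension, and let $\Sigma$ be a finite set of primes of $\cO_0$.
For $\fq\in\Sigma$ let $\Omega_\fq\subset(M\otimes_KK_\fq)^\times$ be nonempty and open.
Then there is $\xi\in M^\times$, lying in every $\Omega_\fq$, such that the part of $\xi\cO_M$ prime to $\Sigma$ is a prime of residue degree one over $\cO_0$.
\end{lemma}

\begin{proof}
By weak approximation some $\xi_0\in M^\times$ lies in every $\Omega_\fq$.
Let $\fb$ be the part of $\xi_0\cO_M$ prime to $\Sigma$.
Let $\fc$ be so high a power of $\prod_{\fq\in\Sigma}\fq\cO_M$ that $\eta\xi_0$ lies in every $\Omega_\fq$ whenever $\eta\equiv1\bmod\fc$.
Choose such an $\eta$ for which $\eta\fb$ is a prime of residue degree one, and put $\xi=\eta\xi_0$.
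\end{proof}

\subsection{Lattices of trivial norm}
For the rest of this section, $\cO$ is admissible, $\cO_0\subset\cO$ is as in Definition~\ref{d-admissible}, and $R$ is a classical $\cO$-order in a central simple $K$-algebra $A$ of degree $n\ge2$.

A \emph{modulus} is a nonzero proper ideal $\fm$ of $\cO$ divisible by all primes that are not good.
It determines a group
\[
U(\fm)=\{\,\gamma\in A^\times\mid \gamma\in1+\fm R_\fq\text{ for all }\fq\mid\fm\,\}.
\]
For lattices $J,J'$ we write $J\sim_\fm J'$ if $J=\gamma J'$ with $\gamma\in U(\fm)$.
Let $\Lambda(\fm)$ be the set of lattices $J$ such that
\begin{enumerate}
\item[(i)] $J_\fq=R_\fq$ for all $\fq\mid\fm$, and
\item[(ii)] $J_\fq=x_\fq R_\fq$ with $\val_\fq(\nr x_\fq)=0$ for all primes $\fq\nmid\fm$ of $\cO$.
\end{enumerate}
If $\fm\mid\fn$, then $U(\fn)\subset U(\fm)$ and $\Lambda(\fn)\subset\Lambda(\fm)$.

\begin{lemma}\label{l-stablyfree}
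Every stably free right $R$-ideal $I$ is isomorphic to a lattice in $\Lambda(\fm)$.
\end{lemma}

\begin{proof}
Let $S$ be the semilocal ring obtained from $R$ by inverting the elements of $\cO$ prime to $\fm$.
The $S$-module $IS$ is free, so after replacing $I$ by an isomorphic lattice we have $IS=S$.
For some $l\ge1$ there is $g\in\GL_l(A)$ with $gR^l=I\oplus R^{l-1}$.
Then $g\in\GL_l(S)$, and hence $\nr g=\nr u$ for some $u\in S^\times$.

The lattice $u^{-1}I$ satisfies (i).
If $\fq\nmid\fm$ and $I_\fq=xR_\fq$, then $\diag(x,1,\dots,1)^{-1}g$ lies in $\GL_l(R_\fq)$.
Thus $\val_\fq(\nr x)=\val_\fq(\nr u)$, which gives (ii).
\end{proof}

The next two lemmas are standard applications of weak approximation.

\begin{lemma}\label{l-move}
Let $\fp\nmid\fm$ be a prime of $\cO$ with $R_\fp\cong M_n(\cO_\fp)$, and let $N,N'$ be maximal right ideals of $R_\fp$.
Then there is $\beta\in U(\fm)\cap R_\fp^\times$ with $\nr\beta=1$ and $\beta N'=N$.
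\end{lemma}

\begin{proof}
Maximal right ideals of $R_\fp$ correspond to hyperplanes in $(\cO/\fp)^n$.
Hence the open set $\{\,\beta\in R_\fp^\times\mid\beta N'=N\,\}$ contains a product of elementary matrices.
Such a product is a product of commutators $\prod_j[g_j,h_j]$ in $\GL_n(K_\fp)$.
Choose $g_j',h_j'\in A^\times$ sufficiently close to $g_j,h_j$ at $\fp$, and to $1$ at the primes dividing $\fm$.
Then $\beta=\prod_j[g_j',h_j']$ has the required properties.
\end{proof}

\begin{lemma}\label{l-torus}
Let $C\subset A_\fq$ be an \'etale $K_\fq$-subalgebra of dimension $n$, and let $W$ be an open neighborhood of $1$ in $A_\fq^\times$.
Then the set of $\gamma\in A_\fq$ such that $K_\fq[\gamma]=gCg^{-1}$ for some $g\in W$ has nonempty interior.
\end{lemma}

\begin{proof}
Over a separable closure of $K_\fq$, the algebra $C$ becomes conjugate to the algebra of diagonal matrices.
So the elements of $C$ with separable reduced characteristic polynomial form a nonempty open subset $C'\subset C$.
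Each $c\in C'$ generates $C$ and satisfies $A_\fq=C\oplus\{\,xc-cx\mid x\in A_\fq\,\}$.
The map $W\times C'\to A_\fq$, $(g,c)\mapsto gcg^{-1}$, therefore has the surjective derivative $(x,y)\mapsto xc-cx+y$ at $(1,c)$.
By the implicit function theorem over the complete field $K_\fq$, its image contains a neighborhood of $c$.
\end{proof}

\subsection{One prime for many pairs of lattices}
The point of the following statement is that $\fp$ does not depend on $i$.

\begin{prop}\label{p-simultaneous}
Let $\fm$ be a modulus and let $J_i,J_i'\in\Lambda(\fm)$ for $i\in[1,m]$.
Suppose that $J_i\not\sim_\fm J_i'$ for at least one $i$.
Then there exist a prime $\fp\nmid\fm$ of $\cO$ with $R_\fp\cong M_n(\cO_\fp)$ and elements $\alpha_1,\dots,\alpha_m\in U(\fm)$ such that, for all $i$,
\begin{enumerate}
\item $\alpha_iJ'_{i,\fq}=J_{i,\fq}$ for all primes $\fq\ne\fp$ of $\cO$,
\item $J_{i,\fp}=J'_{i,\fp}=R_\fp$, and $\alpha_iR_\fp$ is a maximal right ideal of $R_\fp$.
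\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the finite set of primes of $\cO$ at which some $J_i$ or $J_i'$ differs from $R$.
These primes do not divide $\fm$, so they are good.

\emph{Step 1: Local subalgebras.}
Fix $\fq\in\Sigma$, and let $\pi$, $r$, $D$ be as in Section~\ref{ss-orders}.
Choose a separable maximal subfield $E$ of $D$, the same for all $i$.
Then $E^r$, embedded as diagonal matrices, is an \'etale subalgebra of $A_\fq$ of dimension $n$.
Write $J_{i,\fq}=xR_\fq$ and $J'_{i,\fq}=x'R_\fq$, apply \eqref{e-smith} to $x'^{-1}x$, and put $y_i=x'\varepsilon$.
This gives
\begin{equation}\label{e-position}
J'_{i,\fq}=y_iR_\fq,\qquad J_{i,\fq}=y_i\diag(\pi^{e_{i,1}},\dots,\pi^{e_{i,r}})R_\fq,\qquad \sum_{s=1}^re_{i,s}=0.
\end{equation}
The sum vanishes because both lattices lie in $\Lambda(\fm)$.
Put $C_{i,\fq}=y_iE^ry_i^{-1}$.
Let $W_{i,\fq}$ be the open subgroup of $A_\fq^\times$ stabilizing both $J_{i,\fq}$ and $J'_{i,\fq}$.
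Note that \eqref{e-position} remains true if $y_i$ is replaced by $gy_i$ with $g\in W_{i,\fq}$.

\emph{Step 2: Linearly disjoint maximal subfields.}
We construct subfields $L_1,\dots,L_m\subset A$, separable of degree $n$ over $K$, such that $L_1\otimes_K\dots\otimes_KL_m$ is a field and, for $\fq\in\Sigma$, the algebra $L_{i,\fq}=L_i\otimes_KK_\fq$ is conjugate to $C_{i,\fq}$ under $W_{i,\fq}$.

Suppose that $L_1,\dots,L_{i-1}$ have been found, and let the field $M_{i-1}$ be their tensor product, with $M_0=K$.
Choose a finite separable extension $F$ of $M_{i-1}$ that splits $A$.
Apply the Dirichlet property to $F$, with $\fc$ divisible by the ramified primes and by those above $\Sigma$.
We obtain an unramified prime of residue degree one above a prime $\fr\notin\Sigma$ of $\cO_0$.
Thus $F$ embeds into $K_\fr$ over $K$, and $A_\fr\cong M_n(K_\fr)$.

The elements of $A_\fr$ whose characteristic polynomial is a separable Eisenstein polynomial form an open set.
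It is nonempty, as is shown by $X^n+\varpi X+\varpi$ for a uniformizer $\varpi$.
By weak approximation and Lemma~\ref{l-torus}, this set contains an element $\gamma\in A$ such that $K_\fq[\gamma]$ is conjugate to $C_{i,\fq}$ under $W_{i,\fq}$ for every $\fq\in\Sigma$.
The reduced characteristic polynomial of $\gamma$ is separable, and it is irreducible over $K_\fr$ and hence over $M_{i-1}$.
Therefore $L_i=K[\gamma]$ and $M_{i-1}\otimes_KL_i$ are fields, as required.

Put $M=L_1\otimes_K\dots\otimes_KL_m$.
Let $\nu_i\colon M\to L_i$ be the field norm, and use the same symbol for its continuous extension $M_\fq\to L_{i,\fq}$.

\emph{Step 3: Local solutions.}
We claim that for each $\fq\in\Sigma$ there is $\xi_\fq\in M_\fq^\times$ with
\begin{equation}\label{e-local}
\nu_i(\xi_\fq)J'_{i,\fq}=J_{i,\fq}\qquad\text{for all }i\in[1,m].
\end{equation}
After adjusting $y_i$ as allowed in Step 1, we have $L_{i,\fq}=y_iE^ry_i^{-1}$, and we identify this algebra with $E^r$.
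By \eqref{e-position}, it suffices to achieve $\nu_i(\xi_\fq)=(\pi^{e_{i,1}},\dots,\pi^{e_{i,r}})$ for all $i$.
With tensor products taken over $K_\fq$,
\[
M_\fq=(E^r)^{\otimes m}=\prod_{\mathbf j\in[1,r]^m}E^{\otimes m}.
\]
Since $E^{\otimes m}$ is a product of fields, the multiplication map $E^{\otimes m}\to E$ is the projection onto a direct factor.
For $\mathbf j=(j_1,\dots,j_m)$, let $E_{\mathbf j}$ be this factor in the $\mathbf j$-th component.
Let $\zeta_{\mathbf j}\in M_\fq^\times$ be equal to $\pi$ in $E_{\mathbf j}$ and to $1$ in all other field factors of $M_\fq$.
For every $i$, the field $E_{\mathbf j}$ has degree one over the $j_i$-th factor of $L_{i,\fq}$.
Hence $\nu_i(\zeta_{\mathbf j})$ has entry $\pi$ in position $j_i$ and entry $1$ elsewhere.

Let $\mathbf j(h,s)$ be the tuple with $s$ in position $h$ and $1$ elsewhere, and put
\[
\xi_\fq=\prod_{h=1}^m\prod_{s=1}^r\zeta_{\mathbf j(h,s)}^{\,e_{h,s}}.
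\]
Under $\nu_i$, the factors with $h=i$ contribute $(\pi^{e_{i,1}},\dots,\pi^{e_{i,r}})$.
For each $h\ne i$ the contribution is $(\pi^{e_{h,1}+\dots+e_{h,r}},1,\dots,1)$, which is $1$ by \eqref{e-position}.
This proves the claim.

\emph{Step 4: A global solution.}
Choose a finite set $\Sigma'$ of primes of $\cO$ that contains $\Sigma$ and the divisors of $\fm$, and such that the integral closure of $\cO$ in each $L_i$ lies in $R_\fq$ for all primes $\fq\notin\Sigma'$ of $\cO$.
This is possible because these integral closures are finitely generated $\cO$-modules.
For $\fq\in\Sigma'$, let $\Omega_\fq$ be the set of $\xi_\fq\in M_\fq^\times$ satisfying \eqref{e-local} and, if $\fq\mid\fm$, also $\nu_i(\xi_\fq)\in1+\fm R_\fq$ for all $i$.
These sets are open.
They are nonempty by Step 3 if $\fq\in\Sigma$, and they contain $1$ otherwise.

Let $\xi\in M^\times$ be given by Lemma~\ref{l-dirichlet}.
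The part of $\xi\cO_M$ prime to $\Sigma'$ is a prime of residue degree one above some prime $\fp\notin\Sigma'$ of $\cO_0$.
Put $\alpha_i=\nu_i(\xi)$.
Then $\alpha_i\in U(\fm)$, and (1) holds for $\fq\in\Sigma'$.
If $\fq\notin\Sigma'\cup\{\fp\}$ is a prime of $\cO$, then $\alpha_i$ and $\alpha_i^{-1}$ are integral at $\fq$.
So $\alpha_i\in R_\fq^\times$, and (1) holds at $\fq$ as well.

If $\fp$ were not a prime of $\cO$, we would now have $\alpha_iJ_i'=J_i$ for all $i$, contrary to the hypothesis.
Hence $\fp$ is a prime of $\cO$.
Since $\fp\notin\Sigma'$, it is good, $J_{i,\fp}=J'_{i,\fp}=R_\fp$, and $\alpha_i\in R_\fp$.
Finally, $\nr\alpha_i=N_{L_i/K}(\alpha_i)=N_{M/K}(\xi)$ has valuation one at $\fp$.
The remaining assertions follow from the observation after \eqref{e-smith}.
\end{proof}

\subsection{Cubes of lattices}
Suppose that distinct primes $\fp_1,\dots,\fp_k$ of $\cO$ and maximal right ideals $N_j\subset R_{\fp_j}$ are given.
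Let $J$ be a lattice with $J_{\fp_j}=R_{\fp_j}$ for all $j$.
For $X\subset[1,k]$, let $J[X]$ be the sublattice of $J$ obtained by replacing $J_{\fp_j}$ with $N_j$ for each $j\in X$.

The module $J/J[\{1,\dots,k\}]$ is the direct sum of the pairwise non-isomorphic simple modules $R_{\fp_j}/N_j$.
So the $2^k$ lattices $J[X]$ are \emph{all} the modules between $J[\{1,\dots,k\}]$ and $J$.
Moreover, $\fp_jR_{\fp_j}\subset N_j$ implies that the group $1+\fp_jR_{\fp_j}$ stabilizes $N_j$.
For a modulus $\fn$ divisible by all $\fp_j$ we therefore have
\begin{equation}\label{e-equivariant}
(\gamma J)[X]=\gamma\,(J[X])\qquad\text{for all }\gamma\in U(\fn).
\end{equation}

\begin{prop}\label{p-cube}
Let $\fm$ be a modulus, and let $\cY\subset\Lambda(\fm)$ be a finite set containing two lattices that are inequivalent under $\sim_\fm$.
For every $k\ge0$ there exist distinct primes $\fp_1,\dots,\fp_k$ of $\cO$ not dividing $\fm$ and maximal right ideals $N_j\subset R_{\fp_j}$ with the following property.
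For every map $f$ from the power set of $[1,k]$ to $\cY$, there is $J^f\in\Lambda(\fm\fp_1\cdots\fp_k)$ such that
\[
J^f[X]\sim_\fm f(X)\qquad\text{for all }X\subset[1,k].
\]
\end{prop}

\begin{proof}
For $k=0$ take $J^f=f(\emptyset)$.
Assume the statement for $k$, and put $\fn=\fm\fp_1\cdots\fp_k$.
Consider the finitely many pairs $(J^g,J^h)$, where $g$ and $h$ range over all maps from the power set of $[1,k]$ to $\cY$.
If $g(\emptyset)\not\sim_\fm h(\emptyset)$, then $J^g\not\sim_\fn J^h$.
So Proposition~\ref{p-simultaneous} applies to these pairs with modulus $\fn$.
It yields a prime $\fp_{k+1}=\fp\nmid\fn$ and elements $\alpha_{g,h}\in U(\fn)$.
Fix any maximal right ideal $N_{k+1}$ of $R_\fp$.

Let $f$ be a map from the power set of $[1,k+1]$ to $\cY$.
For $X\subset[1,k]$ put $g(X)=f(X)$ and $h(X)=f(X\cup\{k+1\})$, and let $\alpha=\alpha_{g,h}$.
By Lemma~\ref{l-move} there is $\beta\in U(\fn)\cap R_\fp^\times$ with $\nr\beta=1$ and $\beta\alpha R_\fp=N_{k+1}$.
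Then $J^f=\beta J^g$ lies in $\Lambda(\fn\fp)$.

The lattice $\beta\alpha J^h$ agrees with $J^f$ away from $\fp$, and its completion at $\fp$ is $N_{k+1}$.
Thus it equals $J^f[\{k+1\}]$.
By \eqref{e-equivariant}, for all $X\subset[1,k]$,
\[
J^f[X]=\beta\,(J^g[X])\sim_\fm g(X),\qquad J^f[X\cup\{k+1\}]=\beta\alpha\,(J^h[X])\sim_\fm h(X).
\]
This completes the induction.
\end{proof}

\section{Sets of lengths}\label{s-lengths}

We now prove the main theorem, and then combine it with the transfer theorem for hereditary orders.

\begin{thm}\label{t-universal}
Let $\cO$ be an admissible Dedekind domain, and let $R$ be a classical $\cO$-order in a central simple algebra.
Suppose that $R$ is not Hermite.
\begin{enumerate}
\item Every finite poset with a least and a greatest element is isomorphic to $[aR,R]$ for some $a\in R^\bullet$.
\item Let $L\subset\bN_{\ge2}$ be finite and nonempty, and let $\mu\colon L\to\bN$ be any map.
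Then there is $a\in R^\bullet$ with $\sL(a)=L$ that has exactly $\mu(l)$ rigid factorizations of length $l$ for each $l\in L$.
\item There are atoms $u_1,u_2,b,z$ of $R^\bullet$ with $u_1u_2z=zb$.
Consequently, there is no homomorphism $\varphi$ from $R^\bullet$ to a commutative monoid such that $\sL(a)$ depends only on $\varphi(a)$.
\end{enumerate}
\end{thm}

\begin{proof}
Commutative Dedekind domains are Hermite, so the algebra has degree at least two.
Fix a modulus $\fm$.
By Lemma~\ref{l-stablyfree} there is a non-free $I\in\Lambda(\fm)$.
Also $R\in\Lambda(\fm)$, so Proposition~\ref{p-cube} applies to $\cY=\{R,I\}$.

(1) Let $P=\{t_0,t_1,\dots,t_k\}$ be the poset, with least element $t_0$.
The map $t\mapsto\{\,j\in[1,k]\mid t_j\le t\,\}$ is an isomorphism from $P$ onto a family $\mathcal F$ of subsets of $[1,k]$, and $\mathcal F$ contains $\emptyset$ and $[1,k]$.
Put $f(X)=R$ for $X\in\mathcal F$ and $f(X)=I$ otherwise, and let $J=J^f$.
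Then $J[X]$ is free if and only if $X\in\mathcal F$.
In particular, $J=xR$ and $J[\{1,\dots,k\}]=xaR$ with $x\in A^\times$ and $a\in R^\bullet$.
The right ideals of $R$ containing $aR$ are exactly the $x^{-1}J[X]$.
Hence $[aR,R]\cong\mathcal F\cong P$.

(2) For each $l\in L$ take $\mu(l)$ chains with $l-1$ elements.
Form the disjoint union of all these chains, adjoin a least and a greatest element, and apply (1).
The resulting poset has exactly $\mu(l)$ maximal chains of length $l$ for each $l\in L$, and no others.

(3) Proposition~\ref{p-cube} with $k=1$ gives a prime $\fq\nmid\fm$ and a maximal right ideal $N\subset R_\fq$.
For a lattice $J$ with $J_\fq=R_\fq$, let $J^\flat$ be obtained by replacing $J_\fq$ with $N$.
The proposition provides $H_1,H_2\in\Lambda(\fm\fq)$ with
\[
H_1\cong H_1^\flat\cong H_2\cong R\qquad\text{and}\qquad H_2^\flat\cong I.
\]
By \eqref{e-equivariant}, the operation $\flat$ commutes with the action of $U(\fm\fq)$.
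In particular, $H_1\not\sim_{\fm\fq}H_2$.

Apply the proposition again, now with modulus $\fm\fq$, with $\cY=\{H_1,H_2\}$, and with $k=2$.
We obtain two further primes and a lattice $J$ such that
\[
J\sim_{\fm\fq}J[\{1,2\}]\sim_{\fm\fq}H_1,\qquad J[\{1\}]\sim_{\fm\fq}J[\{2\}]\sim_{\fm\fq}H_2.
\]
Write $J[\{1,2\}]=\gamma J$ with $\gamma\in U(\fm\fq)$.
The two lattices strictly between $\gamma J$ and $J$ are isomorphic to $H_2$, so they are free.
On the other hand, $\gamma J^\flat=J^\flat[\{1,2\}]$.
The two lattices strictly between $\gamma J^\flat$ and $J^\flat$ are $J[\{j\}]^\flat\cong H_2^\flat$ for $j=1,2$, so they are not free.

Both $J\cong H_1$ and $J^\flat\cong H_1^\flat$ are free.
Write $J=xR$ and $J^\flat=xzR$.
Then $R/zR$ is simple, so $z$ is an atom.
Put $a=x^{-1}\gamma x$ and $b=(xz)^{-1}\gamma(xz)$.
Since $xaR=\gamma J$ and $xzbR=\gamma J^\flat$, the previous paragraph shows that $a,b\in R^\bullet$, that $a=u_1u_2$ with atoms $u_1,u_2$, and that $b$ is an atom.
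Clearly $az=zb$.
Any homomorphism to a commutative monoid identifies $a$ and $b$, whereas $\sL(a)=\{2\}$ and $\sL(b)=\{1\}$.
\end{proof}

\begin{thm}\label{t-dichotomy}
Let $\cO$ be an admissible Dedekind domain, and let $R$ be a classical hereditary $\cO$-order in a central simple algebra.
The following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is Hermite.
\item[(b)] $\overline\theta\colon R^\bullet\to\cB(\Gmax(R))$ is a transfer homomorphism.
\item[(c)] There is a transfer homomorphism, or a weak one, from $R^\bullet$ to some commutative monoid.
\item[(d)] There is a homomorphism $\varphi$ from $R^\bullet$ to some commutative monoid such that $\sL(a)$ depends only on $\varphi(a)$.
\end{enumerate}
If these conditions hold, then $\cL(R^\bullet)=\cL(\cB(\Gmax(R)))$.
If they fail, then
\[
\cL(R^\bullet)=\big\{\{0\},\{1\}\big\}\cup\{\,L\subset\bN_{\ge2}\mid L\text{ finite and nonempty}\,\}=\cL(\cB(\bZ)).
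\]
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) and the first formula follow from Theorem~\ref{t-source}.
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate, and (d)$\Rightarrow$(a) is Theorem~\ref{t-universal}(3).
In the displayed formula, the first equality follows from Theorem~\ref{t-universal}(2).
The second is Kainrath's theorem \cite{kainrath99} for the group $\bZ$.
\end{proof}

Over a global field, each of the usual finiteness properties detects the Hermite condition.

\begin{cor}\label{c-global}
Let $\cO$ be a Dedekind domain whose quotient field is a global field, let $R$ be a classical hereditary $\cO$-order in a central simple algebra, and let $\mathsf d$ be a distance on $R^\bullet$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is Hermite.
\item[(b)] $\rho(R^\bullet)$ is finite.
\item[(c)] $\mathsf c_{\mathsf d}(R^\bullet)$ is finite.
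\item[(d)] $\Delta(R^\bullet)$ is finite.
\item[(e)] Some nonempty finite subset of $\bN_{\ge2}$ is not a set of lengths in $R^\bullet$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $G(R)$ is finite by the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{reiner75}.
So $\cB(\Gmax(R))$ has finite elasticity and finite catenary degree \cite[Section 3.4]{ghk06}.
By Theorem~\ref{t-source}, (a) implies (b) and (c), and (c) implies (d).
Each of (b) and (d) rules out the set $\{2,l\}$ for large $l$, and so implies (e).
Finally, (e)$\Rightarrow$(a) follows from Lemma~\ref{l-admissible} and Theorem~\ref{t-universal}(2).
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{t-universal} contains \cite[Theorem 1.2]{smertnig13}.
It gives $\Delta(R^\bullet)=\bN$, and for every $k\ge2$ the union of the sets of lengths containing $k$ is exactly $\bN_{\ge2}$.

\item By Theorem~\ref{t-universal}, every order of finite elasticity over an admissible domain is Hermite.
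This settles the non-Hermite case, which is excluded from the criterion for finite elasticity in \cite{barendrecht21}.

\item The relation in Theorem~\ref{t-universal}(3) has, up to reversal, the shape of the relation $x\cdot xy=(1+xy)\cdot x$ in the first Weyl algebra.
For Weyl algebras, the resulting obstruction to commutative models is discussed by Bell, Brown, Nazemian, and Smertnig \cite{bbns23}.

\item For a general bounded HNP ring, Theorem~\ref{t-converse} says nothing about transfer homomorphisms that forget composition factors.
For instance, we do not know whether there is a non-Hermite bounded HNP ring all of whose sets of lengths are singletons.
\end{enumerate}
\end{remark}

\section{Some examples}\label{s-examples}

We close with two families of rings to which Theorem~\ref{t-universal} applies.

\begin{exm}
Let $K$ range over totally real number fields, and let $R$ range over the orders, over the ring of integers of $K$, in totally definite quaternion $K$-algebras.
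Up to isomorphism only finitely many of these orders are Hermite, and they are listed in \cite{smertnig-voight19}.
In each of the others, whether it is hereditary or not, every nonempty finite subset of $\bN_{\ge2}$ is a set of lengths.
\end{exm}

Over a number field, non-Hermite orders exist only in degree two.
Over the function field of a curve they can exist in every degree.
To see this, we restrict to a cubic curve the unimodular row that Ojanguren and Sridharan \cite{ojanguren-sridharan71} used over $D[x,y]$.

\begin{exm}
Let $D$ be a central division $\bQ$-algebra of any degree $n\ge2$, and put
\[
\cO=\bQ[x,y]/(y^2-x^3-1),\qquad R=D\otimes_\bQ\cO.
\]
Then $\cO$ is admissible by Lemma~\ref{l-admissible}, and $R$ is an Azumaya algebra, hence a maximal $\cO$-order.
The monomials $x^i$ and $x^iy$ form a $D$-basis of $R$.
With $\deg x=2$ and $\deg y=3$ they have the pairwise distinct degrees $0,2,3,4,\dots$, and the degree is additive on products.
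So $R$ is a domain, and $\dim_D R/tR=\deg t$ for $t\ne0$.

Choose $c,d\in D$ with $cd\ne dc$.
Since $(x-c)(y-d)-(y-d)(x-c)=cd-dc$ is a unit, the map
\[
R\to R/(x-c)R,\qquad t\mapsto(y-d)t+(x-c)R,
\]
is surjective.
Its kernel $I$ is stably free by Schanuel's Lemma.
If $I$ were free, its generator would have degree two, so we could take it to be $x-c'$ with $c'\in D$.
Considering leading terms, we would then have
\[
(y-d)(x-c')=(x-c)(y+ex+e')\qquad\text{with }e,e'\in D.
\]
Comparing the coefficients of $x^2$, $y$, $x$, and $1$ gives in turn $e=0$, $c'=c$, $e'=-d$, and $dc=cd$, a contradiction.

Thus $R$ is a bounded Dedekind prime ring in which every finite poset with a least and a greatest element is a poset of left divisors.
The ring $M_2(R)$ is Hermite by (H1), so it has a transfer homomorphism to a monoid of zero-sum sequences, while $R$ has none.
Both cases of Theorem~\ref{t-dichotomy} therefore occur within one Morita equivalence class.
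\end{exm}

\end{document}
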